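\documentclass[reqno,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dott}{\,\cdot\,}
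\DeclareMathOperator{\sAL}{s-AL}
\DeclareMathOperator{\AL}{AL}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-Periodic Solutions of the Ablowitz--Ladik Hierarchy]
{Periodic, Quasi-Periodic, and Algebro-Geometric Solutions of the Ablowitz--Ladik Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which space-time frequencies force a solution of the Ablowitz--Ladik (AL) hierarchy to be algebro-geometric. For every nontrivial focusing or defocusing flow, all almost periodic solutions with frequencies in a group $\Gamma\subseteq\bbT\times\bbR$ are algebro-geometric if and only if $\Gamma$ is not dense.

Specifically, a single space-time period makes a bounded complex-valued solution algebro-geometric. On the other hand, there are real-analytic solutions, quasi-periodic in space and time with two frequencies, which satisfy no equation of the stationary AL hierarchy.
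\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is concerned with the Ablowitz--Ladik system \cite{AL75}, \cite{AL76},
\begin{align}\label{1.1}
\begin{split}
-i\alpha_t-(1-\alpha\beta)(\alpha^-+\alpha^+)+2\alpha&=0,\\
-i\beta_t+(1-\alpha\beta)(\beta^-+\beta^+)-2\beta&=0,
\end{split}
\end{align}
on $\bbZ\times\bbR$, where $f^\pm(n)=f(n\pm1)$, and with the hierarchy to which it belongs. The reductions $\beta=\ol\alpha$ and $\beta=-\ol\alpha$ are called defocusing and focusing, respectively. A solution is called algebro-geometric if it also satisfies a nontrivial stationary equation of the hierarchy.

Algebro-geometric solutions of \eqref{1.1} were analyzed by Miller, Ercolani, Krichever, and Levermore \cite{MEKL}. Gesztesy, Holden, Michor, and Teschl \cite{GHMT} constructed the full hierarchy recursively and developed the formalism which attaches a hyperelliptic curve and a Baker--Akhiezer function to an algebro-geometric solution of any of its flows. They obtained theta function representations in \cite{GHMT07} and solved the algebro-geometric initial value problem for almost all initial divisors in \cite{GHMT10}. In this theory the stationary equation is a hypothesis, and linear motion on a finite-dimensional torus is the conclusion. We study the converse question: when does periodic or quasi-periodic dependence on $(n,t)$ imply a stationary equation?

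Infinite-gap solutions which are almost periodic in space and time are known for several related equations. We refer to Vinnikov and Yuditskii \cite{VY} and Binder, Damanik, Luki\'c, and VandenBoom \cite{BDLV} for the Toda lattice, to \cite{BDGL} for the KdV equation, and to Fillman, Li, Luki\'c, and Zhou \cite{FLLZ} and Zhang \cite{Zh} for the defocusing nonlinear Schr\"odinger equation and its hierarchy. In such constructions every gap carries its own temporal frequency, so that quasi-periodic initial data need not lead to quasi-periodicity in time. McLaughlin and Nabelek \cite{MN} discuss spectral conditions for temporal periodicity in the KdV case. For nonintegrable equations, space-time quasi-periodic solutions have been constructed by Kriecherbauer \cite{Kr} and Wang \cite{Wa}. These bifurcate from finitely many linear modes and thus are counterparts of algebro-geometric solutions.

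Our results, which to the best of our knowledge are new, are the following (here $\bbT=\bbR/2\pi\bbZ$):

$\bullet$ A bounded complex-valued solution of any nontrivial AL flow which has one period $(L,T)\in\bbZ\times\bbR$, even up to scaling, is algebro-geometric (Theorem \ref{t3.1}). For such solutions the stationary equation imposed in \cite[Sect.\ 4]{GHMT} holds automatically.

$\bullet$ This is the only way in which frequencies can force a stationary equation. For every nontrivial focusing or defocusing flow and every subgroup $\Gamma$ of $\bbT\times\bbR$, \emph{all almost periodic solutions with frequencies in $\Gamma$ are algebro-geometric if and only if $\Gamma$ is not dense} (Theorem \ref{t5.2}, our principal result).

$\bullet$ For every $d\ge2$ these flows have solutions $\alpha(n,t)=\calA(nK+tW)$, with $\calA\colon\bbT^d\to\bbC$ and $K,W\in\bbR^d$, which are not algebro-geometric. One can take $\calA$ real-analytic for a residual set of $(K,W)$, and of class $C^\tau$ for all $\tau<(d-1)/4$ for almost every $(K,W)$ (Theorem \ref{t5.3}). There are no such solutions for $d=1$.

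Several ideas in the proofs come from elsewhere. That a monodromy matrix with controlled behavior at $0$ and $\infty$ produces a curve of finite genus is familiar from Hitchin's work on harmonic tori \cite{Hi}. Solving Lax equations by factorization is classical \cite{RS}, and Riemann--Hilbert problems for finite-genus solutions appear, for instance, in \cite{TD}. Raising the genus by opening a double point while keeping a period map nondegenerate is due to Ercolani, Kn\"orrer, and Trubowitz \cite{EKT}. Nondegeneracy of the frequency map goes back to Krichever in the KdV case; see Bikbaev and Kuksin \cite{BK} and, for other equations, Bikbaev \cite{Bi}. The expression \eqref{A.6} below is taken from that circle of ideas. What we add at this point is a divisibility argument which works for flows of arbitrary order and allows us to open infinitely many gaps with all frequencies in a prescribed group. The passage to the limit is in the spirit of Anosov and Katok \cite{AK} and Moser \cite{Mo}.

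The paper is organized as follows. Section \ref{s2} recalls the AL hierarchy and treats its generating series for bounded coefficients. Section \ref{s3} deals with solutions having a period. In Section \ref{s4} we construct $N$-gap solutions in a form which remains valid when a gap closes, and in Section \ref{s5} we let $N\to\infty$. Appendix \ref{sA} contains the nondegeneracy theorem for the frequency map.

\section{The Ablowitz--Ladik Hierarchy with Bounded Coefficients}\label{s2}

In this section we label the members of the AL hierarchy by Laurent polynomials and relate the stationary equations to matrix polynomials. We work under the following assumptions, which allow $\alpha$ and $\beta$ to vanish.

\begin{hypothesis}\label{h2.1}
In the stationary case, $\alpha,\beta\in\ell^\infty(\bbZ)$ and $\gamma=1-\alpha\beta$ has no zeros. In the time-dependent case, $\alpha,\beta\colon\bbZ\times\bbR\to\bbC$ are $C^1$ in $t$ and bounded on $\bbZ\times[-T,T]$ for all $T>0$, and $\gamma$ has no zeros.
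\end{hypothesis}

By \cite[Lemma A.3]{GHMT}, the homogeneous coefficients of the hierarchy are given by
\begin{align}\label{2.1}
\begin{split}
&\hat g_{0,\pm}=\tfrac12,\quad \hat f_{0,+}=-\alpha^+,\quad \hat h_{0,+}=\beta,\quad
\hat f_{0,-}=\alpha,\quad \hat h_{0,-}=-\beta^+,\\
&\hat g_{\ell+1,\pm}=\sum_{k=0}^\ell\hat f_{\ell-k,\pm}\hat h_{k,\pm}
-\sum_{k=1}^\ell\hat g_{\ell+1-k,\pm}\hat g_{k,\pm},\\
&\hat f_{\ell+1,+}^-=\hat f_{\ell,+}-\alpha(\hat g_{\ell+1,+}+\hat g_{\ell+1,+}^-),\\
&\hat h_{\ell+1,+}=\hat h_{\ell,+}^-+\beta(\hat g_{\ell+1,+}+\hat g_{\ell+1,+}^-),\\
&\hat f_{\ell+1,-}=\hat f_{\ell,-}^-+\alpha(\hat g_{\ell+1,-}+\hat g_{\ell+1,-}^-),\\
&\hat h_{\ell+1,-}^-=\hat h_{\ell,-}-\beta(\hat g_{\ell+1,-}+\hat g_{\ell+1,-}^-).
\end{split}
\end{align}
They are polynomials in shifts of $\alpha,\beta$, so the condition $\alpha\beta\ne0$ of \cite{GHMT} plays no role here. We collect them in the formal series
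\begin{equation}\label{2.2}
\calX_+=2\sum_{\ell=0}^\infty
\begin{pmatrix}\hat g_{\ell,+}&-z^{-1}\hat f_{\ell,+}\\ \hat h_{\ell,+}&-\hat g_{\ell,+}\end{pmatrix}z^{-\ell},\quad
\calX_-=2\sum_{\ell=0}^\infty
\begin{pmatrix}\hat g_{\ell,-}&-\hat f_{\ell,-}\\ z\hat h_{\ell,-}&-\hat g_{\ell,-}\end{pmatrix}z^{\ell}.
\end{equation}

A member of the hierarchy is specified in \cite{GHMT} by $\ul p=(p_-,p_+)\in\bbN_0^2$ and summation constants $c_{\ell,\pm}$. The constants $c_{p_+,+}$ and $c_{p_-,-}$ enter the equations only through their mean $c_{\ul p}$, and we take both equal to $c_{\ul p}$. These data amount to the Laurent polynomial
\begin{equation*}
\Omega(z)=\sum_{\ell=1}^{p_-}c_{p_--\ell,-}z^{-\ell}+c_{\ul p}+\sum_{\ell=1}^{p_+}c_{p_+-\ell,+}z^\ell,
\end{equation*}
which is the linear dispersion relation of the flow. The zero-curvature pair of \cite[Sect.\ 2]{GHMT} then reads
\begin{align}
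U&=\begin{pmatrix}z&\alpha\\ z\beta&1\end{pmatrix},\notag\\
V_\Omega^+&=\frac i2\bigg((\Omega\calX_+)_{>0}+(\Omega\calX_-)_{<0}
+\begin{pmatrix}1&0\\0&0\end{pmatrix}(\Omega\calX_+)_0
+\begin{pmatrix}0&0\\0&1\end{pmatrix}(\Omega\calX_-)_0\bigg),\label{2.3}
\end{align}
where the subscripts select the positive powers of $z$, the negative powers, and the constant term. The flow $\AL_\Omega$ is
\begin{equation}\label{2.4}
U_t+UV_\Omega-V_\Omega^+U=0,\ \text{ equivalently, }\
-i(\alpha_t,\beta_t)^\top+\sAL_\Omega(\alpha,\beta)=0.
\end{equation}
Here $\sAL_\Omega(\alpha,\beta)$ is linear in $\Omega$ and polynomial in finitely many shifts of $\alpha,\beta$, and it vanishes if and only if $UV_\Omega=V_\Omega^+U$. The system \eqref{1.1} corresponds to $\Omega=z-2+z^{-1}$. A constant $\Omega$ only rescales $\alpha$ and $\beta$, and all other flows are called nontrivial. The pair $\alpha,\beta$ is \emph{algebro-geometric} if $\sAL_{\Omega^\circ}(\alpha,\beta)=0$ for some Laurent polynomial $\Omega^\circ\neq0$.

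We write $\sigma_3=\diag(1,-1)$.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. There is a neighborhood $\calU$ of $\{0,\infty\}$, uniform for $t$ in compact intervals, with the following properties.\\
$(i)$ The series $\calX_+$ near $\infty$ and $\calX_-$ near $0$ converge to a holomorphic function $\calX=Z\sigma_3Z^{-1}$ on $\calU$. Here $Z^{\pm1}$ are holomorphic on $\calU$ and bounded in $n$, and
\begin{equation}\label{2.5}
UZ^-=Z\Delta,\quad \Delta=\diag(\Delta_1,\Delta_2).
\end{equation}
For each $n$, the function $\Delta_1/(z\Delta_2)$ is holomorphic and nonzero at $0$ and $\infty$.\\
$(ii)$ For $z\in\calU\setminus\{0,\infty\}$, every bounded sequence of traceless matrices $Y$ with $UY^-=YU$ is an $n$-independent multiple of $\calX$.\\
$(iii)$ If $\alpha,\beta$ solve $\AL_\Omega$, then $\Lambda=Z^{-1}(V_\Omega^+Z-Z_t)$ is diagonal, and $\Lambda-\frac i2\Omega\sigma_3$ is holomorphic on $\calU$.
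\end{lemma}

\begin{proof}
$(i)$ Put
\begin{equation*}
Z=\begin{pmatrix}1&\chi\\ \phi&1\end{pmatrix},\quad \Delta_1=z+\alpha\phi^-,\quad \Delta_2=1+z\beta\chi^-.
\end{equation*}
Then \eqref{2.5} consists of two Riccati-type equations, which we write as
\begin{alignat*}{3}
\phi&=\frac{\beta+z^{-1}\phi^-}{1+z^{-1}\alpha\phi^-},&\quad
\chi^-&=\frac{\chi-\alpha}{z(1-\beta\chi)}&\quad&\text{near $z=\infty$},\\
\phi^-&=\frac{z(\phi-\beta)}{1-\alpha\phi},&
\chi&=\frac{\alpha+z\chi^-}{1+z\beta\chi^-}&&\text{near $z=0$}.
\end{alignat*}
At $z=\infty$ and $z=0$, respectively, the right-hand sides do not depend on the unknowns. The implicit function theorem in $\ell^\infty(\bbZ)$ therefore gives locally unique solutions, analytic in $(z,\alpha,\beta)$, and
\begin{equation*}
(\phi,z\chi,\Delta_1/z,\Delta_2)\underset{z\to\infty}{\longrightarrow}(\beta,-\alpha^+,1,\gamma),\quad
(\phi/z,\chi,\Delta_1/z,\Delta_2)\underset{z\to0}{\longrightarrow}(-\beta^+,\alpha,\gamma,1)
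\end{equation*}
uniformly in $n$. The matrix
\begin{equation*}
\calX=Z\sigma_3Z^{-1}=\frac1{1-\phi\chi}\begin{pmatrix}1+\phi\chi&-2\chi\\2\phi&-1-\phi\chi\end{pmatrix}
\end{equation*}
has expansions of the form \eqref{2.2} with the correct coefficients for $\ell=0$. Comparing powers of $z$ in $\calX^2=I$ and in the off-diagonal entries of $U\calX^-=\calX U$ gives exactly the recursions \eqref{2.1}.

$(ii)$ Shrink $\calU$ so that $|\Delta_2|\le|\Delta_1|/2$ near $\infty$ and $|\Delta_1|\le|\Delta_2|/2$ near $0$, for all $n$. Suppose that $\widetilde Y$ is bounded and $\Delta\widetilde Y^--\widetilde Y\Delta$ is diagonal. Then each off-diagonal entry of $\widetilde Y$ has supremum norm at most half of itself, so $\widetilde Y$ is diagonal. We apply this to $\widetilde Y=Z^{-1}YZ$. Since $\det\Delta\neq0$, the equation $\Delta\widetilde Y^-=\widetilde Y\Delta$ then shows that $\widetilde Y$ is independent of $n$.

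$(iii)$ By \eqref{2.4} and local boundedness, $t\mapsto(\alpha,\beta)$ is $C^1$ with values in $\ell^\infty$, and hence so is $Z$. Differentiating \eqref{2.5} gives $\Delta_t=\Lambda\Delta-\Delta\Lambda^-$, so $\Lambda$ is diagonal by the argument just given. Finally, $V_\Omega^+-\frac i2\Omega\calX$ is holomorphic on $\calU$ by \eqref{2.3}.
\end{proof}

Call a matrix function \emph{normalized} if it is holomorphic at $0$ and $\infty$, its first row vanishes at $\infty$, and its second row vanishes at $0$. A normalized Laurent polynomial is zero. Hence \eqref{2.3} says that
\begin{equation}\label{2.6}
V_\Omega^+\text{ is the only Laurent polynomial with }V_\Omega^+-\tfrac i2\Omega\calX\text{ normalized.}
\end{equation}

Let $\calP_N$ be the set of matrix polynomials
\begin{equation*}
X=\begin{pmatrix}G&-F\\H&-G\end{pmatrix},\quad
\begin{aligned}&G\text{ monic of degree }N,\quad G(0)\ne0,\\ &\deg F<N,\quad\deg H\le N,\quad H(0)=0.\end{aligned}
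\end{equation*}
We put $R=G^2-FH$ and denote by $y$ the branch of $R^{1/2}$ near $0$ and $\infty$ for which $y/G=1$ at both points. Numbers $\alpha[X]$ and $\beta[X]$ are defined by
\begin{equation}\label{2.7}
\frac Xy(\infty)=\begin{pmatrix}1&0\\2\beta[X]&-1\end{pmatrix},\quad
\frac Xy(0)=\begin{pmatrix}1&-2\alpha[X]\\0&-1\end{pmatrix}.
\end{equation}

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}. Suppose that $X(n)\in\calP_N$, $n\in\bbZ$, that $y$ is independent of $n$, and that $X=y\calX$ near $0$ and $\infty$.\\
$(i)$ The pair $\alpha,\beta$ satisfies a stationary AL equation with $p_\pm\ge1$ and $c_{0,\pm}\neq0$, whose constants depend only on $y$.\\
$(ii)$ Suppose that all zeros of $R$ are simple. If $\sAL_{\Omega^\circ}(\alpha,\beta)=0$ for some nonzero $\Omega^\circ=\sum_{|\ell|\le M}c_\ell z^\ell$, then $2M\ge N$.
\end{lemma}

\begin{proof}
$(i)$ After multiplying $X$ by a power of $z-1$ if necessary, we can write $N=p_-+p_+$ with $p_\pm\geq1$. Choose the Laurent polynomial $\Omega^\circ$ so that $z^{-p_-}y-\Omega^\circ$ is holomorphic at $\infty$ and $0$, with opposite values $c_*$ and $-c_*$. Its extreme coefficients are $1$ and $y(0)$. By \eqref{2.6} and \eqref{2.7}, $V_{\Omega^\circ}^+=\frac i2(z^{-p_-}X-c_*I)$. The assertion follows from $UX^-=XU$.

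$(ii)$ Since $U$ is invertible for $z\neq0$, the trace of $V_{\Omega^\circ}^+$ is independent of $n$. Hence its traceless part $Y$ satisfies $UY^-=YU$. Now fix $n=0$. By Lemma \ref{l2.2}\,$(ii)$, $Y=hX$ with $h$ rational. The matrix $X$ vanishes nowhere, as $R$ has no double zeros, so $h$ is a Laurent polynomial.

If $h=0$, then $V_{\Omega^\circ}^+=vI$ is scalar. In this case \eqref{2.6} forces $v$ and $\Omega^\circ$ to be constants with $v=\frac i2\Omega^\circ=-v$, a contradiction. Thus $h\neq0$, and the extreme exponents of $Y_{11}=hG$ differ by at least $N$. By \eqref{2.3} they differ by at most $2M$.
\end{proof}

\section{Solutions with a Space-Time Period}\label{s3}

In this section $\alpha$, $\beta$, and the coefficients of $\Omega$ are complex, and no reduction is imposed.

\begin{theorem}\label{t3.1}
Assume Hypothesis \ref{h2.1} and let $\alpha,\beta$ solve $\AL_\Omega$ with $\Omega$ nonconstant. Suppose that
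\begin{equation}\label{3.1}
\alpha(n+L,T)=c\,\alpha(n,0),\quad \beta(n+L,T)=c^{-1}\beta(n,0),\quad n\in\bbZ,
\end{equation}
for some $(L,T)\in(\bbZ\times\bbR)\setminus\{(0,0)\}$ and $c\in\bbC\setminus\{0\}$. Then there is one stationary AL equation, with $p_\pm\ge1$ and $c_{0,\pm}\ne0$, which is satisfied by $\alpha(\dott,t),\beta(\dott,t)$ for all $t\in\bbR$.
\end{theorem}

\begin{proof}
By \eqref{2.4} there is a matrix solution of
\begin{equation*}
\Psi=U\Psi^-,\quad \Psi_t=V_\Omega^+\Psi,\quad \Psi(z,0,0)=I,
\end{equation*}
which is invertible and holomorphic for $z\in\bbC\setminus\{0\}$. Put $Z_0=Z(z,0,0)$. Near $0$ and $\infty$, the matrix $\Sigma=Z^{-1}\Psi Z_0$ satisfies $\Sigma=\Delta\Sigma^-$, $\Sigma_t=\Lambda\Sigma$, and $\Sigma(z,0,0)=I$. By Lemma \ref{l2.2} it is diagonal.

Let $C_0=\diag(c,1)$. Condition \eqref{3.1} and the local uniqueness of $\phi,\chi$ give $Z(z,L,T)=C_0Z_0C_0^{-1}$. The monodromy matrix $\calM(z)=C_0^{-1}\Psi(z,L,T)$ therefore satisfies
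\begin{equation*}
\calM=Z_0\diag(\mu_1,\mu_2)Z_0^{-1},\quad \diag(\mu_1,\mu_2)=C_0^{-1}\Sigma(z,L,T),
\end{equation*}
in punctured neighborhoods of $0$ and $\infty$. By Lemma \ref{l2.2}\,$(i)$ and $(iii)$, $\mu_1/\mu_2$ equals $z^Le^{iT\Omega(z)}$ times a function which is holomorphic and nonzero at $0$ and $\infty$. Hence $\mu_1\not\equiv\mu_2$ near a pole of $\Omega$. It follows that the traceless part $\calM_0$ of $\calM$, which is holomorphic on $\bbC\setminus\{0\}$, does not vanish identically.

Near both $0$ and $\infty$ one has $\calM_0=\frac12(\mu_1-\mu_2)\calX(z,0,0)$. Thus $\calM_0/(\calM_0)_{11}$ is meromorphic on $\bbC\setminus\{0\}$ and coincides with the holomorphic function $\calX/\calX_{11}$ near $0$ and $\infty$. Consequently, it is rational. Multiplying it by the monic least common denominator of its entries, we obtain $X_0\in\calP_N$, for some $N\ge0$, with $X_0=y\calX(\dott,0,0)$ near $0$ and $\infty$.

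Finally, $X=\Psi X_0\Psi^{-1}$ is holomorphic on $\bbC\setminus\{0\}$ for every $(n,t)$. Since $\Sigma$ is diagonal, $X=y\calX$ near $0$ and $\infty$. Hence $X(n,t)\in\calP_N$, with the same $y$ for all $(n,t)$, and Lemma \ref{l2.3}\,$(i)$ applies.
\end{proof}

\begin{remark}\label{r3.2}
Boundedness cannot be omitted. Define $z_j>1$ by $z_j-2+z_j^{-1}=j$, $j\in\bbN$. Then $\beta=0$, $\alpha(n,t)=\sum_{j}e^{-j}z_j^ne^{ijt}$ is a solution of \eqref{1.1} with period $2\pi$ in $t$. For $\beta=0$ the hierarchy is linear, and $\sAL_{\Omega^\circ}(\alpha,0)=0$ reads $\sum_je^{-j}\Omega^\circ(z_j)z_j^ne^{ijt}=0$. Letting $n\to-\infty$ shows successively that $\Omega^\circ(z_j)=0$ for all $j$, that is, $\Omega^\circ=0$.
\end{remark}

\section{Finite-Gap Solutions and the Opening of a Gap}\label{s4}

From now on we consider the reductions $\beta=\kappa\ol\alpha$ under the following assumption.

\begin{hypothesis}\label{h4.1}
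$\kappa\in\{1,-1\}$, and $\Omega$ is a nonconstant Laurent polynomial which is real on the unit circle.
\end{hypothesis}

An \emph{$N$-gap configuration}, $N\in\bbN$, consists of pairwise disjoint closed disks $D_1,\dots,D_N\subset\bbC$, with boundaries orthogonal to the unit circle, and a point $(x,s)\in\bbR^N\times\bbR^N$ such that $\lambda_j=e^{ix_j}$ is interior to $D_j$ and
\begin{equation}\label{4.1}
|s_jz|<|z-\lambda_j|^2,\quad z\in\partial D_j.
\end{equation}
When $(x,s)$ is varied, the disks are kept fixed. Let $\calD=\bigcup_jD_j$, and let $\calE$ be the complement of its interior in the Riemann sphere. Note that $0\notin\calD$. Holomorphy on a closed set means holomorphy in a neighborhood of it. We define
\begin{equation*}
R_j=(z-\lambda_j)^2+s_j\lambda_jz,\quad
y_j=(z-\lambda_j)\bigg(1+\frac{s_j\lambda_jz}{(z-\lambda_j)^2}\bigg)^{1/2},
\end{equation*}
with the principal branch, and put $R=\prod_jR_j$ and $y=\prod_jy_j$. By the maximum principle, \eqref{4.1} also holds outside $D_j$. Hence $y_j$ is well defined there, and both zeros of $R_j$ lie inside $D_j$. Since $|s_j|<4$ by \eqref{4.1}, these zeros are distinct unless $s_j=0$, in which case we call the $j$th gap closed. With the notation $f^*(z)=\ol{f(1/\ol z)}$ (entrywise for matrices), one has
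\begin{equation}\label{4.2}
y^*=\frac{y}{y(0)z^N},\quad y(0)=\prod_{j=1}^N(-\lambda_j).
\end{equation}

Let $\calL_N$ be the space of polynomials $w$ of degree at most $N$ which satisfy $(w/y)(0)+(w/y)(\infty)=0$. It has the basis $z,\dots,z^{N-1},z^N-y(0)$. Our first condition on a configuration is

\smallskip
(R1) the map $\calL_N\ni w\mapsto\big(\oint_{\partial D_j}w\,dz/(zy)\big)_{j=1}^N\in\bbC^N$ is bijective.
\smallskip

\noindent We identify $\theta\in\bbC^N$ with the function on $\calD$ which equals $\theta_j$ on $D_j$.

\begin{lemma}\label{l4.2}
Assume {\rm(R1)}. Every holomorphic function $f$ on $\calD$ has a unique decomposition
\begin{equation}\label{4.3}
f=\theta(f)+g+yu\ \text{ on }\partial\calD,
\end{equation}
where $\theta(f)\in\bbC^N$, $u$ is holomorphic on $\calD$, and $g$ is holomorphic on $\calE$ with $g(0)+g(\infty)=0$. These depend analytically on $(x,s)$. If $f^*=f$, then $\theta(f)\in\bbR^N$.
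\end{lemma}

\begin{proof}
For $\theta\in\bbC^N$, Cauchy's formula splits $(f-\theta)/y=h+u$ uniquely, with $u$ holomorphic on $\calD$, $h$ holomorphic on $\calE$, and $h(\infty)=0$. Necessarily $g=yh$. By the residue theorem, the conditions $\oint_{\partial\calD}hw\,dz/z=0$ for $w=z,\dots,z^{N-1}$ say that $g$ is holomorphic at $\infty$. The condition for $w=z^N-y(0)$ then says that $g(0)+g(\infty)=0$. Thus $\theta$ is subject precisely to
\begin{equation}\label{4.4}
\oint_{\partial\calD}(f-\theta)\frac{w\,dz}{zy}=0,\quad w\in\calL_N.
\end{equation}
By (R1) this linear system has a unique solution, which is analytic in $(x,s)$. The last assertion follows from uniqueness and \eqref{4.2}.
\end{proof}

We apply this to $f_1=-i\log z$, with a fixed branch on each disk, and to $f_2=\Omega$. The corresponding functions in \eqref{4.3} are denoted by $g_\nu,u_\nu$, and we put $q_\nu=f_\nu-g_\nu$, $\nu=1,2$. The real vectors
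\begin{equation*}
k=\theta(f_1),\quad \omega=\theta(f_2)
\end{equation*}
define the \emph{frequency map} $\calF_N(x,s)=(k,\omega)$, and $(k_j,\omega_j)$ is called the $j$th frequency pair. On $\partial\calD$ one has
\begin{equation}\label{4.5}
Q_\nu:=zyq_\nu'=z\big(\tfrac12R'u_\nu+Ru_\nu'\big),\quad\nu=1,2.
\end{equation}
The first expression is meromorphic on $\calE$, with poles at most at $0$ and $\infty$, and the second is holomorphic on $\calD$. So $Q_1$ and $Q_2$ are Laurent polynomials, and $Q_1(0)=-iy(0)\ne0$. We introduce two further conditions:

\smallskip
(R2) the differential of $\calF_N$ at $(x,s)$ is invertible;

(R3) $\calW=Q_2Q_1'-Q_1Q_2'$ is nonzero at some simple zero of $R$.
\smallskip

\noindent Conditions (R1)--(R3) are open. A configuration is called \emph{regular} if they hold and $\kappa s_j>0$ for all $j$.

Next we construct the solutions. Suppose $s_j=\kappa\eps_j^2$ with $\eps_j\in\bbR$; for regular configurations we take $\eps_j>0$. Define $X_0\in\calP_N$ by
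\begin{equation}\label{4.6}
G(\zeta^2)+\zeta F(\zeta^2)=a(\zeta):=\prod_{j=1}^N\big(\zeta^2-\lambda_j+i\kappa^{1/2}\eps_je^{ix_j/2}\zeta\big),\quad H=zF.
\end{equation}
With $z=\zeta^2$ one has $G^2-FH=a(\zeta)a(-\zeta)=R$ and $G(0)=y(0)$, so the notation agrees with Section \ref{s2}. Moreover, $a^*(\zeta)=a(\kappa\zeta)/(y(0)\zeta^{2N})$, whence $(G/y)^*=G/y$ and $(F/y)^*=\kappa H/y$. Equivalently,
\begin{equation}\label{4.7}
(X_0/y)^\sharp=-X_0/y,\ \text{ where }\ Y^\sharp=J^{-1}Y^*J,\quad J=\begin{pmatrix}0&1\\ \kappa&0\end{pmatrix}.
\end{equation}

Let $\calG$ be the group of holomorphic maps $\Phi\colon\calE\to\mathrm{GL}_2(\bbC)$ such that $\Phi-I$ is normalized. It is invariant under $\sharp$. Given a holomorphic function $f$ on $\calD$, we look for $\Phi\in\calG$ and a holomorphic map $\Psi\colon\calD\to\mathrm{GL}_2(\bbC)$ such that
\begin{equation}\label{4.8}
\Psi=\Phi\exp\big(\tfrac i2fX_0/y\big)\ \text{ on }\partial\calD.
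\end{equation}
By Liouville's theorem there is at most one solution. If it exists, then $\Phi X_0\Phi^{-1}$ and $\Psi X_0\Psi^{-1}$ combine to an entire function $X_f$. By \eqref{2.7} and the definition of $\calG$, one has $X_f\in\calP_N$, with the same $y$. For $f=\theta\in\bbC^N$ we then set
\begin{equation*}
A(\theta)=\alpha[X_\theta].
\end{equation*}
For $N=1$ the solution is $\Phi=e^{i\theta\sigma_3/2}\exp(-\frac i2\theta X_0/y)$ for every $\theta\in\bbC$, and hence
\begin{equation}\label{4.9}
A(\theta)=A(0)e^{i\theta},\quad |A(0)|=|\eps_1|/2.
\end{equation}

\begin{lemma}\label{l4.3}
Assume Hypothesis \ref{h4.1}.\\
$(i)$ The set of $(\theta,x,\eps)$ for which $A$ is defined is open. On it, $\Phi$ and $A$ are analytic in all variables, and holomorphic and $2\pi$-periodic in each $\theta_j$.\\
$(ii)$ Suppose that {\rm(R1)} holds and that $A$ is defined on $\bbR^N$. Then, for every $\theta^0\in\bbR^N$,
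\begin{equation}\label{4.10}
\alpha(n,t)=A(\theta^0+nk+t\omega),\quad\beta=\kappa\ol\alpha,
\end{equation}
satisfy Hypothesis \ref{h2.1} and solve $\AL_\Omega$. Moreover, $X_{\theta^0+nk+t\omega}=y\calX$ near $0$ and $\infty$.
\end{lemma}

\begin{proof}
$(i)$ Since $(X_0/y)^2=I$, adding $2\pi$ to $\theta_j$ only changes the sign of $\Psi$ on $D_j$. This gives periodicity.

By the Plemelj--Privalov theorem, the algebra of $C^{1/2}$ matrix functions on $\partial\calD$ is the direct sum of two closed subspaces: the boundary values of functions holomorphic inside $\calD$, and those of normalized functions holomorphic inside $\calE$. Let $P$ be the projection onto the second summand. Suppose $\Phi,\Psi$ solve \eqref{4.8}, let $E$ be the exponential in \eqref{4.8} for nearby parameters, and write $\Phi E\Psi^{-1}=I+w$. For small $w$ the equation $b+P(w+bw)=0$ is solved by a Neumann series, and $(I+b)\Phi$ solves the perturbed problem. Both factors continue across $\partial\calD$, because $E$ is holomorphic there. This proves openness and analyticity.

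$(ii)$ Let $f=\theta^0+nf_1+tf_2$, so that $\theta=\theta(f)=\theta^0+nk+t\omega$. Let $g,u$ be as in \eqref{4.3}, and let $\Phi_\theta,\Psi_\theta$ solve \eqref{4.8} for $\theta$. Then
\begin{equation*}
\Phi=e^{ig(\infty)/2}\Phi_\theta\exp\big(-\tfrac i2gX_0/y\big),\quad
\Psi=e^{ig(\infty)/2}\Psi_\theta\exp\big(\tfrac i2uX_0\big)
\end{equation*}
solve \eqref{4.8} for $f$. Here $\Phi\in\calG$ by \eqref{2.7} and $g(0)=-g(\infty)$. In particular, $X:=X_f=X_\theta$. Put $\alpha=\alpha[X]$ and $\beta=\beta[X]$. Since $\theta$ is real, \eqref{4.7} and uniqueness give $\Phi_\theta^\sharp=\Phi_\theta$. Therefore $(X/y)^\sharp=-X/y$, which implies $\beta=\kappa\ol\alpha$. By periodicity in $\theta$, the coefficients of $X$ are bounded in $(n,t)$.

Let $\Pi=\frac12(I+X/y)$. On $\partial\calD$ one obtains
\begin{align}
z^{1/2}\Psi(\Psi^-)^{-1}&=(z\Pi+I-\Pi)\Phi(\Phi^-)^{-1},\label{4.11}\\
\Psi_t\Psi^{-1}&=\Phi_t\Phi^{-1}+\tfrac i2\Omega X/y.\label{4.12}
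\end{align}
The two sides of \eqref{4.11} define an entire function which is $O(z)$ at infinity. By \eqref{2.7} and $\Phi(\Phi^-)^{-1}\in\calG$, its leading coefficient is $\left(\begin{smallmatrix}1&0\\ \beta&0\end{smallmatrix}\right)$ and its value at $0$ is $\left(\begin{smallmatrix}0&\alpha\\0&1\end{smallmatrix}\right)$. So it equals $U$. It is invertible on $\calD$, and thus $\gamma\neq0$.

Since $X=\Psi X_0\Psi^{-1}$ on $\calD$, we get $UX^-=XU$. By Lemma \ref{l2.2}\,$(ii)$, $X/y$ is a multiple of $\calX$ near $0$ and $\infty$. Both matrices have square $I$, and their upper left entries equal $1$ at these points. Hence $X/y=\calX$. Now \eqref{4.12} defines a Laurent polynomial and $\Phi_t\Phi^{-1}$ is normalized, so $\Psi_t\Psi^{-1}=V_\Omega^+$ by \eqref{2.6}. Differentiating $U=z^{1/2}\Psi(\Psi^-)^{-1}$ with respect to $t$ yields \eqref{2.4} on $\calD$, and hence for all $z$.
\end{proof}

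Given an $N$-gap configuration and a point $\lambda=e^{i\xi}\notin\calD$ on the unit circle, its \emph{closed extension at $\lambda$} is the $(N+1)$-gap configuration obtained by adding a small disk $D_{N+1}$ around $\lambda$, with $x_{N+1}=\xi$ and $s_{N+1}=0$. Then $y$ and $X_0$ are multiplied by $z-\lambda$. If (R1) holds, it is inherited and the first $N$ frequency pairs are unchanged; see the beginning of Appendix \ref{sA}. For $\rho\in(0,\infty)^N$ put
\begin{equation*}
S_\rho=\{\theta\in\bbC^N\,|\,|\im\theta_j|\le\rho_j,\ j=1,\dots,N\}.
\end{equation*}

\begin{lemma}\label{l4.4}
Assume Hypothesis \ref{h4.1} and consider a regular $N$-gap configuration whose function $A=A_N$ is defined on $S_\rho$.\\
$(i)$ Fix a closed extension and $\rho_{N+1}>0$. If the parameters $(x,\eps)$ of an $(N+1)$-gap configuration are at a sufficiently small distance $r$ from those of the extension, then its function $A_{N+1}$ is defined on $S_{(\rho,\rho_{N+1})}$ and satisfies there
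\begin{equation}\label{4.13}
|A_{N+1}(\theta,\theta_{N+1})-A_N(\theta)|\le Cr,
\end{equation}
with $C$ independent of the perturbed parameters.\\
$(ii)$ There are a closed extension, a point $\eta_0\in\bbR^2$, and a unit vector $\ul e\in\bbR^2$ with the following property. For all small $h>0$ and all $\eta\in\bbR^2$ with $|\eta-\eta_0-h\ul e|\le h/2$, there is a regular $(N+1)$-gap configuration at distance $r=O(h^{1/2})$ from the extension whose first $N$ frequency pairs are the given ones and whose last pair is $\eta$.
\end{lemma}

\begin{proof}
$(i)$ Passing to the closed extension does not change $X_0/y$, and both $X_0/y$ and $\Phi$ are holomorphic on $D_{N+1}$. The same $\Phi$ therefore solves the extended problem \eqref{4.8} for every $\theta_{N+1}\in\bbC$. So $A_{N+1}(\theta,\theta_{N+1})=A_N(\theta)$ for $r=0$. As the strip is compact modulo periods, Lemma \ref{l4.3}\,$(i)$ gives \eqref{4.13}.

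$(ii)$ By Theorem \ref{tA.2}\,$(ii)$ we can choose a closed extension which satisfies (R1)--(R3). Let $\eta_0$ be its last frequency pair. Apply the local inverse of $\calF_{N+1}$ with the first $N$ pairs fixed and the last pair equal to $\eta$. This gives parameters $(x,s)$ which are analytic in $\eta$. Put $\sigma(\eta)=\kappa s_{N+1}$, so that $\sigma(\eta_0)=0$.

We claim that $\nabla\sigma(\eta_0)\neq0$. Otherwise there would be a two-dimensional space of vectors tangent to $\{s_{N+1}=0\}$ along which the first $N$ frequency pairs are stationary. On this hyperplane those pairs are given by $\calF_N$, so by (R2) only $x_{N+1}$ can vary. This contradiction proves the claim.

Let $\ul e=\nabla\sigma(\eta_0)/|\nabla\sigma(\eta_0)|$. For $\eta$ as in the statement one has $\sigma(\eta)>0$, so the configuration is regular. Moreover, $\eps_{N+1}=\sigma(\eta)^{1/2}=O(h^{1/2})$, and all other parameters change by $O(h)$.
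\end{proof}

\section{Almost Periodic and Quasi-Periodic Solutions}\label{s5}

In this section we open infinitely many gaps. We first make sure that no stationary equation appears in the limit.

Consider a regular $N$-gap configuration with $A$ defined on $\bbR^N$, and let $M=\lfloor(N-1)/2\rfloor$. Let $B_M$ be the compact set of all $\Omega^\circ=\sum_{|\ell|\le M}c_\ell z^\ell$ with $\sum_\ell|c_\ell|=1$. Let $C_M$ be a common Lipschitz constant of the maps $\alpha\mapsto\sAL_{\Omega^\circ}(\alpha,\kappa\ol\alpha)$, $\Omega^\circ\in B_M$, on the unit ball of $\ell^\infty(\bbZ)$. With $\alpha_\theta(n)=A(\theta+nk)$, we define
\begin{equation}\label{5.1}
\delta_N=C_M^{-1}\inf\big\{\|\sAL_{\Omega^\circ}(\alpha_\theta,\kappa\ol{\alpha_\theta})\|_\infty\,\big|\,\theta\in\bbT^N,\ \Omega^\circ\in B_M\big\}.
\end{equation}
The norm in \eqref{5.1} is positive by Lemmas \ref{l2.3}\,$(ii)$ and \ref{l4.3}\,$(ii)$. Being a supremum over $n$ of continuous functions, it is lower semicontinuous in $(\theta,\Omega^\circ,x,s)$. Hence $\delta_N>0$, locally uniformly in $(x,s)$.

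\begin{lemma}\label{l5.1}
Assume Hypothesis \ref{h4.1} and let $0<b<1$. For each $N\in\bbN$ let $\alpha_N$ be a solution \eqref{4.10} belonging to a regular $N$-gap configuration, and put $\alpha_0=0$. Suppose that $\sup_{n,t}|\alpha_N-\alpha_{N-1}|\le b_N$, where
\begin{equation}\label{5.2}
b_1=b/2,\quad 0<b_{N+1}\le\tfrac14\min\{b_N,\delta_N\}.
\end{equation}
Then $\alpha=\lim_N\alpha_N$ satisfies $\sup|\alpha|<b$, the pair $\alpha,\kappa\ol\alpha$ solves $\AL_\Omega$, and it is not algebro-geometric at any time.
\end{lemma}

\begin{proof}
By \eqref{5.2} the convergence is uniform, $\sum_Nb_N<b$, and $\sup|\alpha-\alpha_N|\le\delta_N/3$. We can pass to the limit in the time-integrated form of \eqref{2.4}. A nonzero $\Omega^\circ$ belongs, after scaling, to $B_M$ for all large $N$. Then \eqref{5.1} gives $\|\sAL_{\Omega^\circ}(\alpha,\kappa\ol\alpha)\|_\infty\ge\frac23C_M\delta_N>0$ for every $t$.
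\end{proof}

For a subgroup $\Gamma\subseteq\bbT\times\bbR$, let $\AP(\Gamma)$ be the uniform closure of the linear span of the functions $e^{i(kn+\omega t)}$ on $\bbZ\times\bbR$ with $(k,\omega)\in\Gamma$. We can now state our principal result.

\begin{theorem}\label{t5.2}
Assume Hypothesis \ref{h4.1} and let $\Gamma$ be a subgroup of $\bbT\times\bbR$.\\
$(i)$ If $\Gamma$ is not dense, then every solution of $\AL_\Omega$ with $\alpha\in\AP(\Gamma)$, $\beta=\kappa\ol\alpha$, and $\alpha\beta\neq1$ everywhere is algebro-geometric.\\
$(ii)$ If $\Gamma$ is dense, then for every $b\in(0,1)$ there is a solution of $\AL_\Omega$ of the form
\begin{equation*}
\alpha(n,t)=\sum_{(k,\omega)\in\Gamma}a_{k,\omega}e^{i(kn+\omega t)},\quad
\sum_{(k,\omega)\in\Gamma}|a_{k,\omega}|<b,\quad\beta=\kappa\ol\alpha,
\end{equation*}
which is not algebro-geometric at any time.
\end{theorem}

\begin{proof}
$(i)$ A proper closed subgroup of $\bbT\times\bbR$ is annihilated by a nontrivial character. So there is a nonzero $(L,T)\in\bbZ\times\bbR$ with $e^{i(kL+\omega T)}=1$ on $\Gamma$. Every element of $\AP(\Gamma)$ is bounded and has the period $(L,T)$, and Theorem \ref{t3.1} applies.

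$(ii)$ The preimage $\widetilde\Gamma$ of $\Gamma$ in $\bbR^2$ is dense. We construct regular $N$-gap configurations inductively, with all frequency pairs in $\widetilde\Gamma$ and with $A_N$ defined on $S_{(1,\dots,1)}$.

By Theorem \ref{tA.2}\,$(i)$, (R2), and \eqref{4.9}, the frequency pairs of the regular one-gap configurations with $|A_1(0)|<b_1$ form a nonempty open set. We choose one in $\widetilde\Gamma$.

Given the $N$th configuration, fix $b_{N+1}$ according to \eqref{5.2}. For each small $h$, the disk in Lemma \ref{l4.4}\,$(ii)$ contains a point $\eta\in\widetilde\Gamma$. By \eqref{4.13} and a shift of contours, the Fourier coefficients of the corresponding difference satisfy
\begin{equation}\label{5.3}
\big|(A_{N+1}-A_N)^\wedge(\ell)\big|\le Ch^{1/2}e^{-|\ell_1|-\dots-|\ell_{N+1}|},\quad\ell\in\bbZ^{N+1},
\end{equation}
with $C$ independent of $h$ and $\eta$. We choose $h$ so small that the sum over $\ell$ is at most $b_{N+1}$.

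The first $N$ frequency pairs have not been changed in this step. Hence, for $\alpha_N(n,t)=A_N(nk+t\omega)$, the difference $\alpha_{N+1}-\alpha_N$ is a trigonometric series with frequencies in $\Gamma$ whose coefficients have absolute sum at most $b_{N+1}$. Lemma \ref{l5.1} completes the proof.
\end{proof}

We turn to finitely many frequencies. For $K,W\in\bbR^d$, let $\Gamma(K,W)$ be the subgroup of $\bbT\times\bbR$ generated by $(K_j,W_j)$, $j=1,\dots,d$. It is dense if and only if
\begin{equation}\label{5.4}
LK+TW\notin2\pi\bbZ^d\ \text{ for all }(L,T)\in(\bbZ\times\bbR)\setminus\{(0,0)\}.
\end{equation}
This never holds for $d=1$. If it fails, then $W=0$, or $2\pi\ell-LK$ is parallel to $W$ for some nonzero $(L,\ell)\in\bbZ\times\bbZ^d$. So for $d\ge2$ it holds for almost every $(K,W)$.

\begin{theorem}\label{t5.3}
Assume Hypothesis \ref{h4.1}, and let $d\ge2$ and $0<b<1$.\\
$(i)$ If \eqref{5.4} holds, there is $\calA\in C(\bbT^d)$ with $|\calA|<b$ such that, for every $\vartheta\in\bbT^d$,
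\begin{equation*}
\alpha(n,t)=\calA(\vartheta+nK+tW),\quad\beta=\kappa\ol\alpha,
\end{equation*}
is a solution of $\AL_\Omega$ which is not algebro-geometric at any time.\\
$(ii)$ For almost every $(K,W)\in\bbR^{2d}$ one can choose $\calA$ in $(i)$ so that
\begin{equation*}
\|\calA\|_\tau:=\sum_{m\in\bbZ^d}(1+|m|)^\tau|\widehat\calA(m)|<\infty\ \text{ for all }0\le\tau<(d-1)/4.
\end{equation*}
In particular, $\calA\in C^\tau(\bbT^d)$ for these $\tau$.\\
$(iii)$ Let $\varrho>0$. For a residual set of $(K,W)\in\bbR^{2d}$ one can choose $\calA$ in $(i)$ holomorphic in the strip $\max_j|\im\vartheta_j|<\varrho$.
\end{theorem}

\begin{proof}
$(i)$ Apply the preceding construction to $\Gamma(K,W)$. Write
\begin{equation}\label{5.5}
(k_j,\omega_j)=(m_j\cdot K-2\pi l_j,\,m_j\cdot W),\quad m_j\in\bbZ^d,\ l_j\in\bbZ,
\end{equation}
and put $\calA_N(\vartheta)=A_N(m_1\cdot\vartheta,\dots,m_N\cdot\vartheta)$. These functions converge uniformly, and Lemma \ref{l5.1} applies for each $\vartheta$, with $\theta_j^0=m_j\cdot\vartheta$.

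$(ii)$ We may assume $W_d\neq0$. In the basis $(2\pi,0),(K_d,W_d)$ of $\bbR^2$, the vectors $(K_j,W_j)$, $j<d$, are the columns of a $2\times(d-1)$ matrix $\Theta$. By the Borel--Cantelli lemma and Fubini's theorem, almost every $(K,W)$ has the following property: for each $a>2/(d-1)$ there is $c_a>0$ with
\begin{equation*}
\dist\big(\Theta^\top\ell,\bbZ^{d-1}\big)\ge c_a|\ell|^{-a},\quad\ell\in\bbZ^2\setminus\{0\}.
\end{equation*}
We use the transference theorem in the form of \cite[Lemma 3]{BL} (see also \cite[Ch.\ V, Thm.\ XVII]{Ca}). It provides a constant $C'$, depending only on $d$, with the following property. If $\dist(\Theta^\top\ell,\bbZ^{d-1})\ge C'/r_1$ for all integer vectors with $0<|\ell|\le r_2$, then every point of $\bbR^2$ lies within $C'/r_2$ of $\Theta m'+\bbZ^2$ for some $m'\in\bbZ^{d-1}$ with $|m'|\le r_1$.

Take $r_2$ of order $1/h$. Then the point $\eta$ in the induction step can be chosen with $|m_{N+1}|=O(h^{-a})$. Indeed, $\eta$ stays bounded, so the last component of $m_{N+1}$ is $O(1+|m'|)$. By \eqref{5.3},
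\begin{equation*}
\|\calA_{N+1}-\calA_N\|_\tau=O\big((1+|m_{N+1}|)^\tau h^{1/2}\big)=O\big(h^{1/2-a\tau}\big)\ \text{ as }h\downarrow0.
\end{equation*}
Fix positive numbers $\tau_N\uparrow(d-1)/4$. In the $N$th step choose $a$ with $a\tau_N<1/2$, and then $h$ so small that $\|\calA_{N+1}-\calA_N\|_{\tau_N}\le b_{N+1}$. Since every $\calA_N$ is smooth, the assertion follows.

$(iii)$ By a \emph{cell of level $N$} we mean an open ball $O\subset\bbR^{2d}$, together with fixed disks, fixed $m_j,l_j$ for $j\le N$, and a continuous family of regular $N$-gap configurations indexed by $(K,W)\in O$. We require that \eqref{5.5} holds, that $\inf_O\delta_N>0$, and that $A_N$ is defined on $S_\rho$ with $\rho_j=\varrho(1+\|m_j\|_1)$. Since \eqref{5.4} holds on a dense set, the first step in the proof of Theorem \ref{t5.2}\,$(ii)$, together with (R2), shows that every nonempty open set contains a cell of level one with $|A_1(0)|<b_1$.

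We claim the following. Given a cell $O$ of level $N$ and $b_{N+1}>0$, every nonempty open set $O'\subseteq O$ contains a cell of level $N+1$, with the same $m_j,l_j$ for $j\le N$, on which $|A_{N+1}-A_N|\le b_{N+1}$ throughout the strip.

To prove this, choose $(K^0,W^0)\in O'$ satisfying \eqref{5.4}. For its configuration, take the local inverse of $\calF_{N+1}$ and the quantities $\eta_0,\ul e=(e_1,e_2),\sigma$ from the proof of Lemma \ref{l4.4}\,$(ii)$. We restrict this inverse so that (R1)--(R3) hold on its range, and so that the parameters of the first $N$ gaps stay in a neighborhood on which $\calF_N$ is injective. Fix a small $h>0$ with $\sigma(\eta_0-h\ul e)<0<\sigma(\eta_0+h\ul e)$. By density, there are $m\in\bbZ^d$ with $|m|$ arbitrarily large and $l\in\bbZ$ such that $(m\cdot K^0-2\pi l,m\cdot W^0)$ is arbitrarily close to $\eta_0$. Put $m_{N+1}=m$, $l_{N+1}=l$, and
\begin{equation*}
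(K^r,W^r)=(K^0,W^0)+r|m|^{-2}(e_1m,e_2m),\quad|r|\le h.
\end{equation*}
Along this segment the last pair in \eqref{5.5} changes by $r\ul e$, whereas $(K,W)$ and the first $N$ pairs change by $O(1/|m|)$. For a suitable choice of $(m,l)$ the segment therefore lies in $O'$, and the local inverse assigns to all $(K,W)$ near it an $(N+1)$-gap configuration satisfying \eqref{5.5}. Moreover, $\kappa s_{N+1}$ is negative at $r=-h$ and positive at $r=h$.

Let $r_0$ be the largest zero of $s_{N+1}$ on the segment. By the injectivity of $\calF_N$, the configuration at $r_0$ is a closed extension of the one which the given cell assigns to $(K^{r_0},W^{r_0})$. We apply Lemma \ref{l4.4}\,$(i)$ at this point, with $\rho_{N+1}=\varrho(1+\|m\|_1)$, and use the continuity of $A_N$ in the parameters. This gives $|A_{N+1}-A_N|\le b_{N+1}$ on the strip for all $(K,W)$ near $(K^{r_0},W^{r_0})$ with $\kappa s_{N+1}>0$. These points form a nonempty open set, and a small ball in it is the required cell. The claim is proved.

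Now choose a maximal disjoint family of cells of level one with $|A_1(0)|<b_1$. Inductively, for each chosen cell of level $N$, fix $b_{N+1}$ satisfying \eqref{5.2} on that cell, and choose in it a maximal disjoint family of cells as in the claim. The union of the chosen cells of each level is open and dense. A point $(K,W)$ in the intersection of these unions lies in a unique nested sequence of cells. The corresponding $\calA_N$ converge uniformly for $\max_j|\im\vartheta_j|\le\varrho$, and Lemma \ref{l5.1} applies. Condition \eqref{5.4} then holds automatically, by Theorem \ref{t5.2}\,$(i)$.
\end{proof}

\begin{remark}\label{r5.4}
$(i)$ Hypothesis \ref{h4.1} covers the focusing and defocusing discrete nonlinear Schr\"odinger equations, where $\Omega=z-2+z^{-1}$, and the Schur flow, where $\kappa=1$ and $\Omega=-i(z-z^{-1})$.\\
$(ii)$ We do not claim that the exponent $(d-1)/4$ is optimal. We also leave open whether, for almost every $(K,W)$, sufficient smoothness of $\calA$ forces the solution to be algebro-geometric.
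\end{remark}

\appendix
\section{Nondegeneracy of the Frequency Map}\label{sA}

In this appendix we show that regular configurations exist, and that (R1)--(R3) pass to all but finitely many closed extensions. From Section \ref{s4} we use only Lemma \ref{l4.2} and the definitions. Hypothesis \ref{h4.1} is assumed throughout.

We begin with some observations on the closed extension at $\lambda$ of a configuration satisfying (R1). The space $\calL_{N+1}$ is spanned by $(z-\lambda)\calL_N$ and $z$. The integral in (R1) over $\partial D_{N+1}$ vanishes on the first subspace and is nonzero for $w=z$. Hence (R1) is inherited. By uniqueness in Lemma \ref{l4.2}, the functions $g_\nu$ and the first $N$ frequency pairs are unchanged, and
\begin{equation}\label{A.1}
(k_{N+1},\omega_{N+1})=(q_1(\lambda),q_2(\lambda)).
\end{equation}
The $Q_\nu$ are multiplied by $z-\lambda$, and $R$ and $\calW$ by $(z-\lambda)^2$. Thus (R3) is inherited as well, and only (R2) remains to be studied.

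A dot will denote the derivative, at fixed $z$, along a possibly complex tangent vector in the space of parameters $(x,s)$. Differentiating \eqref{4.3} gives
\begin{equation}\label{A.2}
\dot q_\nu=-\dot g_\nu=\dot\theta(f_\nu)+y^{-1}\big(\tfrac12\dot Ru_\nu+R\dot u_\nu\big)\ \text{ on }\partial\calD.
\end{equation}

\begin{lemma}\label{lA.1}
Consider a regular $N$-gap configuration, and let $E_1,\dots,E_{2N}$ be the zeros of $R$. Then the linear map
\begin{equation}\label{A.3}
\calL_N^2\ni(a_1,a_2)\mapsto\big((a_2Q_1-a_1Q_2)(E_m)\big)_{m=1}^{2N}\in\bbC^{2N}
\end{equation}
is bijective.
\end{lemma}

\begin{proof}
The map $(x_j,s_j)\mapsto R_j$ into the monic quadratic polynomials has invertible complex differential, and the $R_j$ are pairwise coprime. Hence every polynomial of degree less than $2N$ equals $\dot R$ for a unique complex tangent vector.

Suppose that such an $\dot R$ and $a_1,a_2\in\calL_N$ satisfy
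\begin{equation}\label{A.4}
\tfrac12\dot R(E_m)u_\nu(E_m)=a_\nu(E_m),\quad\nu=1,2,\ m=1,\dots,2N.
\end{equation}
Then $\frac12\dot Ru_\nu+R\dot u_\nu=a_\nu+Rw_\nu$ with $w_\nu$ holomorphic on $\calD$, and \eqref{A.2} becomes
\begin{equation*}
0=\dot\theta(f_\nu)+(\dot g_\nu+a_\nu/y)+yw_\nu.
\end{equation*}
By uniqueness in Lemma \ref{l4.2}, $\dot\theta(f_\nu)=0$ and $a_\nu=-y\dot g_\nu$. By (R2) the tangent vector vanishes. Thus \eqref{A.4} implies $\dot R=a_1=a_2=0$.

In particular, $u_1(E_m)$ and $u_2(E_m)$ do not both vanish, since otherwise \eqref{A.4} would hold with $\dot R=R/(z-E_m)$ and $a_\nu=0$. By \eqref{4.5},
\begin{equation*}
Q_\nu(E_m)=\tfrac12E_mR'(E_m)u_\nu(E_m).
\end{equation*}
So if $(a_1,a_2)$ lies in the kernel of \eqref{A.3}, then $(a_1,a_2)(E_m)$ is a multiple of $(u_1,u_2)(E_m)$ for each $m$. Lagrange interpolation provides $\dot R$ satisfying \eqref{A.4}, and hence $a_1=a_2=0$. Since $\dim\calL_N^2=2N$, the lemma follows.
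\end{proof}

\begin{theorem}\label{tA.2}
$(i)$ There are regular one-gap configurations with arbitrarily small $|s_1|$.\\
$(ii)$ Given a regular $N$-gap configuration, its closed extension at $\lambda$ satisfies {\rm(R1)--(R3)} for all but finitely many points $\lambda\notin\calD$ of the unit circle.
\end{theorem}

\begin{proof}
$(i)$ Since $\Omega$ is a nonconstant Laurent polynomial, there is $\lambda=e^{ix_1}$ with $(z\Omega')'(\lambda)\ne0$. The space $\calL_1$ is spanned by $z+\lambda$, and $\oint_{\partial D_1}(z+\lambda)\,dz/(zy)=4\pi i$. So (R1) holds, and \eqref{4.4} gives
\begin{equation*}
\theta(f)=\frac1{4\pi i}\oint_{\partial D_1}f\,\frac{(z+\lambda)\,dz}{zy}
=f(\lambda)-\frac{s_1}4\lambda(zf')'(\lambda)+O(s_1^2).
\end{equation*}
The Jacobian of $\calF_1$ at $s_1=0$ is therefore $-\frac14\lambda(z\Omega')'(\lambda)\neq0$. This proves (R2) for small $s_1$. At a zero $E$ of $R$, formula \eqref{4.5} yields
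\begin{equation*}
\calW(E)=\tfrac34E^2R'(E)^2(u_2u_1'-u_1u_2')(E).
\end{equation*}
As $s_1\to0$, one has $E\to\lambda$ and $u_\nu\to(f_\nu(z)-f_\nu(\lambda))/(z-\lambda)$. The last factor thus tends to
\begin{equation*}
\tfrac12(f_2'f_1''-f_1'f_2'')(\lambda)=\tfrac i2\lambda^{-2}(z\Omega')'(\lambda)\neq0,
\end{equation*}
which proves (R3) for small $s_1\ne0$ of either sign.

$(ii)$ In this proof $y$, $R$, $Q_\nu$, and $\calW$ refer to the given $N$-gap configuration. We discard the finitely many zeros of $Q_1$. Suppose that (R2) fails for the extension at $\lambda$, and take a nonzero vector in the kernel of the differential of $\calF_{N+1}$.

If $\dot s_{N+1}=0$, then (R2) for $\calF_N$ gives $\dot x_j=\dot s_j=0$ for $j\le N$. Then \eqref{A.1} and $q_1'(\lambda)\neq0$ give $\dot x_{N+1}=0$, which is impossible. We may therefore assume $\dot s_{N+1}=1$, so that
\begin{equation*}
R_{N+1}=(z-\lambda)^2,\quad\dot R_{N+1}(\lambda)=\lambda^2.
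\end{equation*}

On $\partial D_j$, $j\le N+1$, write $q_\nu=\theta_j(f_\nu)+y_jv_\nu$ with $v_\nu$ holomorphic on $D_j$. Since all frequencies are stationary,
\begin{equation}\label{A.5}
y_j\dot q_\nu=\tfrac12\dot R_jv_\nu+R_j\dot v_\nu,\quad
y_jq_\nu'=\tfrac12R_j'v_\nu+R_jv_\nu'.
\end{equation}
The function
\begin{equation}\label{A.6}
\calC=\dot q_2q_1'-\dot q_1q_2'
\end{equation}
is meromorphic on the exterior of the disks, with poles at most at $0$ and $\infty$. By \eqref{A.5}, on $\partial D_j$ it equals
\begin{equation*}
\tfrac12\dot R_j(v_2v_1'-v_1v_2')+\tfrac12R_j'(\dot v_2v_1-\dot v_1v_2)+R_j(\dot v_2v_1'-\dot v_1v_2'),
\end{equation*}
which is holomorphic on $D_j$. Hence $\calC$ is a Laurent polynomial. For $j=N+1$ one has $v_\nu(\lambda)=q_\nu'(\lambda)$ and $v_\nu'(\lambda)=q_\nu''(\lambda)/2$, and therefore
\begin{equation}\label{A.7}
\calC(\lambda)=\frac{\lambda^2}4(q_2'q_1''-q_1'q_2'')(\lambda)=\frac{\calW(\lambda)}{4R(\lambda)}.
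\end{equation}

We now compute $\calC$ in a second way. By \eqref{A.5}, $y\dot q_\nu$ extends holomorphically to $D_1,\dots,D_N$. In $D_{N+1}$ it has at most a simple pole at $\lambda$, with residue $\frac12\lambda^2y(\lambda)q_\nu'(\lambda)=\frac12\lambda Q_\nu(\lambda)$. Also, $\dot q_\nu=-\dot g_\nu$ is holomorphic at $0$ and $\infty$, with opposite values. As $N\ge1$, it follows that
\begin{equation*}
y\dot q_\nu=\frac{zQ_\nu(\lambda)}{2(z-\lambda)}+a_\nu,\quad a_\nu\in\calL_N.
\end{equation*}
Inserting this into \eqref{A.6}, we find
\begin{equation}\label{A.8}
zR\,\calC=a_2Q_1-a_1Q_2+\frac z2\,\frac{Q_2(\lambda)Q_1(z)-Q_1(\lambda)Q_2(z)}{z-\lambda}.
\end{equation}

The last term in \eqref{A.8} is a Laurent polynomial in $z$ and $\lambda$. By Lemma \ref{lA.1}, for every $\lambda\in\bbC\setminus\{0\}$ there is exactly one pair $(a_1,a_2)\in\calL_N^2$ for which the right-hand side of \eqref{A.8} is divisible by $R(z)$. The coefficients of this pair are Laurent polynomials in $\lambda$. Dividing by $zR(z)$, we obtain a Laurent polynomial $\calC_0(z,\lambda)$ in two variables which depends only on the $N$-gap configuration.

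By uniqueness of the pair, $\calC=\calC_0(\dott,\lambda)$ for our exceptional $\lambda$. Thus \eqref{A.7} shows that $\lambda$ is a zero of the Laurent polynomial
\begin{equation*}
4R(z)\calC_0(z,z)-\calW(z).
\end{equation*}
By (R3), this polynomial is nonzero at one of the zeros of $R$. Hence it has only finitely many zeros, which completes the proof.
\end{proof}

\end{document}
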